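\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\sX{\mathbb{X}}\def\sY{\mathbb{Y}}\def\E{\mathbb{E}}\def\prob{\mathbb{P}}
\def\eps{\epsilon}\def\ve{\varepsilon}\def\pr{\mathsf{p}}\def\sm{\setminus}
\def\cI{\mathcal{I}}\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}\def\re{\operatorname{Re}}

\begin{document}
\title{The deletion channel with small deletion probability:\\ a complete expansion and its divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For small deletion probability $d$, the capacity of the binary deletion channel is known up to an error $O(d^{3-\eps})$. We expand it to all orders. Apart from the term $d\log d$, only integer powers of $d$ appear, and their coefficients are given by an explicit formula. Suitably truncated, the expansion determines capacity within $e^{-c/d}$, and we construct an input that attains this accuracy.

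We also prove that the series diverges for every $d\neq0$, whereas the corresponding series for the iid uniform input converges near zero.
\end{abstract}

\section{Introduction}

Let $C(d)$ be the capacity of the channel that removes each input bit independently with probability $d$ and outputs the remaining bits in order. Kanoria and Montanari \cite{KM10} proved that $C(d)=1+d\log d-A_1d+O(d^{3/2-\eps})$, where $\log=\log_2$. They later obtained the term $A_2d^2$, with error $O(d^{3-\eps})$ \cite{KM13}. This raises two questions: whether the expansion continues to every order, and whether it converges. Our main result answers both.

\begin{thm}\label{thm:main}
There are real numbers $a_1,a_2,\dots$ and a constant $K$ such that, for all $k\ge1$ and all $d\in(0,1)$,
\begin{equation}\label{eq:main}
\Big|C(d)-1-d\log d-\sum_{j=1}^{k-1}a_jd^j\Big|\le(Kkd)^k .
\end{equation}
The series $\sum_ja_jd^j$ has radius of convergence zero.
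\end{thm}

Thus $C(d)-d\log d$ is not analytic at $0$. Nevertheless, taking $k\approx1/(eKd)$ gives capacity with an error exponentially small in $1/d$.

The coefficients come from a finite formula. For a binary word $y$ and a set $T$ of positions, let $y\sm T$ be the word left after deleting $T$. Let $N(x,y)$ be the number of sets $T$ with $x\sm T=y$. Define
\begin{gather}
U_j(y)=\sum_{|T|=j}\,\sum_{S\subseteq T}(-1)^{|S|}\ln N(y\sm S,y\sm T),\qquad
\Psi_t(y)=\sum_{j\ge1}t^jU_j(y),\label{eq:Psi}\\
Z_n(t)=\sum_{y\in\{0,1\}^n}e^{\Psi_t(y)},\qquad
\Gamma_n(d)=(1-d)\log\frac{(1-d)Z_n(t)}{Z_{n-1}(t)},\qquad t=\frac d{1-d}.\nonumber
\end{gather}
We write $[d^j]g$ for a Taylor coefficient of $g$ at $0$. For a stationary input $\sX$, we write $I(\sX)$ for its information rate and $\sY$ for its output process.

\begin{thm}\label{thm:finite}
There are $c>0$ and $K<\infty$ such that the following hold for all $n\ge1$ and $0<d\le c/n$.

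(a) $|C(d)-d\log d-\Gamma_n(d)|\le K2^{-n/8}$. Further, $a_j=\lim_{m}[d^j]\Gamma_m$.

(b) There is an explicit stationary Markov chain $Q$ of order $2n-1$ that is exactly the output of a stationary input, and this input has rate at least $C(d)-K2^{-n/4}$. Conversely, every stationary input satisfies
\[I(\sX)\le C(d)-\tfrac14D(\sY\|Q)+K2^{-n/4},\]
where $D$ is the relative entropy rate.
\end{thm}

For example, let $y$ be uniform in $\{0,1\}^n$ and let $\kappa_3$ denote the third cumulant. Let $b_1,b_2,b_3$ be the limits of $1/n$ times
\[\E U_1,\qquad \E U_2+\tfrac12\operatorname{Var}U_1,\qquad \E U_3+\operatorname{Cov}(U_1,U_2)+\tfrac16\kappa_3(U_1).\]
Expanding $\ln Z_n$ gives
\[a_1\ln2=b_1-1-\ln2,\qquad a_2\ln2=\tfrac12+b_2,\qquad a_3\ln2=\tfrac16+b_2+b_3 .\]
Since $U_1$ is the sum of $\ell\ln\ell$ over the run lengths $\ell$, we recover $a_1=-A_1$. By uniqueness of asymptotic expansions, $a_2=A_2$. We have not evaluated $a_3$ numerically, and we make no attempt to optimize $c$ and $K$.

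The divergence is caused by the optimization over inputs.

\begin{propo}\label{prop:unif}
For the iid Bernoulli$(1/2)$ input $\sX^*$, the function $I(\sX^*)-d\log d$ is given by a convergent power series for small $d$.
\end{propo}

\subsection{Related work}

The coding theorem for this channel is due to Dobrushin \cite{Dob}. The term $d\log d$ was found independently by Kalai, Mitzenmacher and Sudan \cite{KMS}. To our knowledge, the expansion in \cite{KM13} was the most precise one available. The proofs in \cite{KM10,KM13} modify the deletion process so that runs can be matched unambiguously; ours takes a different route. Papailiopoulos \cite{Pap} recently gave computer-assisted bounds that locate $C(d)$ within $0.0095$ bits for all $d$. Those bounds are complementary to our asymptotic ones.

Several ingredients have known precedents. Mutual information was expressed through the counts $N(x,y)$ in \cite{DSV}. The definition of $Z_n$ imitates Muroga's formula \cite{Mur} for an invertible channel matrix. Duality bounds in a similar spirit were developed for deletion-type channels by Cheraghchi \cite{Che}. Lemma \ref{lem:lace} is a one-dimensional form of the lace expansion \cite{BS}. The induction in Section \ref{sec:invert} is the one used for polymer models and the Lov\'asz local lemma \cite{SS}. The exchange of tails in Lemma \ref{lem:cut} is the classical device for paths that meet. Finally, proving divergence by isolating one large droplet, here a long run, follows the idea of Isakov's theorem for the Ising model \cite{Isa}.

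\section{Preliminaries}

From now on entropies and rates are in nats, and $h$ is the binary entropy. The letters $c,K$ denote positive constants that may change from line to line. A \emph{factor} of a word is a string of consecutive letters, and a \emph{run} is a maximal constant factor. We write $\tau=|t|$. Whenever $d$ appears, $t=d/(1-d)$.

Let $Y(x)$ be the output on input $x$. We use two known facts: $C=\lim_n\frac1n\max I(X^n;Y(X^n))$ \cite{Dob}, and $C$ is the supremum of $I(\sX)=\lim_n\frac1nI(X^n;Y(X^n))$ over stationary ergodic inputs \cite[Lemma II.2]{KM10}. By the first, no stationary input has rate above $C$.

For $x$ of length $n$, put
\[F(x)=\E\ln N(x,Y(x)),\qquad f(x)=F(x)-F(x_2^n),\qquad\psi_t(x)=\Psi_t(x)-\Psi_t(x_2^n).\]
Given input and output, all compatible deletion patterns are equally likely. Hence $H(Y(x))=nh(d)-F(x)$. By the chain rule, $f(x)$ is the conditional entropy, given $Y(x)$, of the indicator that $x_1$ is deleted. So $0\le f\le h(d)$. Conditioning on the number of survivors among the first $m$ bits shows that $f(x_1^m)$ is nondecreasing in $m$.

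For stationary $\sX$, the survivors of $X_1,X_2,\dots$ form a stationary process $\sY$. The word $Y(X^n)$ is a prefix of $\sY$, whose length has mean $n(1-d)$ and variance $O(n)$. Therefore
\begin{equation}\label{eq:rate}
I(\sX)=(1-d)H(\sY)-h(d)+\lim_m\E f(X_1^m).
\end{equation}

\begin{lemma}\label{lem:inv}
$F(x)=\E\Psi_t(Y(x))$. Consequently $f(x)=(1-d)\E\psi_t(x_1Y(x_2^n))$.
\end{lemma}
\begin{IEEEproof}
Let $(W_sg)(x)=\sum_Ss^{|S|}(1-s)^{|x|-|S|}g(x\sm S)$. Then $W_sW_{s'}=W_{s''}$ with $1-s''=(1-s)(1-s')$, because this polynomial identity holds for probabilities. Since $(1+t)(1-d)=1$, the inverse of $W_d$ is $W_{-t}$. Substituting the definition of $F$ in $W_{-t}F$ gives (\ref{eq:Psi}).
\end{IEEEproof}

Next, let $g$ be a real function on $\{0,1\}^{R+1}$. Consider the matrix with entry $e^{g(y_1^{R+1})}$ at $(y_1^R,y_2^{R+1})$. Let $e^{\pr(g)}$ be its Perron eigenvalue, with left and right eigenvectors normalized by $\mathsf l\cdot\mathsf r=1$. The formula
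\begin{equation}\label{eq:Q}
Q_g[y_1^m]=\mathsf l(y_1^R)\,\mathsf r(y_{m-R+1}^m)\prod_{i\le m-R}e^{g(y_i^{i+R})-\pr(g)}
\end{equation}
defines a stationary Markov chain of order $R$. Taking logarithms shows that, for every stationary $\sY$,
\begin{equation}\label{eq:var}
H(\sY)+\E g(\sY)=\pr(g)-D(\sY\|Q_g).
\end{equation}

Finally, regard each word as a sequence of \emph{units}, which will be either its letters or its runs. A \emph{block} is a nonempty string of consecutive units, and $B^-$ is the block $B$ without its last unit. For a complex function $\Phi$ on words with $\Phi(\emptyset)=0$, set $\sigma(B,B')=\Phi(BB')-\Phi(B)-\Phi(B')$ and
\begin{equation}\label{eq:omega}
\omega_\Phi(w)=\sum_{w=B_1\cdots B_s}\ \prod_{i=1}^se^{\Phi(B_i)}\prod_{i=2}^s\Big(e^{\sigma(B_{i-1},B_i)}-e^{\sigma(B_{i-1},B_i^-)}\Big).
\end{equation}
The sum is over decompositions into blocks in which $B_1$ is a single unit.

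\begin{lemma}\label{lem:lace}
For nonempty $y$, we have $e^{\Phi(y)}=\sum_{y=wv}\omega_\Phi(w)e^{\Phi(v)}$, where $w$ ranges over the initial blocks of $y$.
\end{lemma}
\begin{IEEEproof}
By telescoping over the initial blocks $B'$ of $v$,
\[e^{\Phi(Bv)}=e^{\Phi(B)}\Big[1+\sum_{B'}\big(e^{\sigma(B,B')}-e^{\sigma(B,B'^-)}\big)\Big]e^{\Phi(v)}.\]
Start with $B$ the first unit. In the term indexed by $B'$, expand $e^{\Phi(v)}$ in the same way, with $B'$ in place of $B$. Continue until the term $1$ is chosen.
\end{IEEEproof}

\section{Proof of the main theorem: Outline}

We state five lemmas and deduce both theorems from them. The lemmas are proved in Section \ref{sec:proofs}.

By Lemma \ref{lem:inv}, the last term of (\ref{eq:rate}) is an average over the output, so (\ref{eq:var}) suggests which output is best. Since $\psi_t$ is controlled only on words of length $O(1/\tau)$, we truncate it. For $L\ge1$, let
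\[\varphi(y)=\frac1L\sum_{j=L+1}^{2L}\psi_t\big(y_1^{\min(j,|y|)}\big).\]
For real $t$, restrict $\varphi$ to $\{0,1\}^{2L}$ and set $Q=Q_\varphi$ and $C^{(L)}=(1-d)\pr(\varphi)-h(d)$.

\begin{lemma}\label{lem:rate}
If $0<d\le c/L$, every stationary input satisfies
\[I(\sX)\le C^{(L)}-\tfrac14D(\sY\|Q)+K2^{-L/4}.\]
If moreover $\sY$ has law $Q$, then $I(\sX)\ge C^{(L)}-K2^{-L/4}$.
\end{lemma}

\begin{lemma}\label{lem:input}
If $0<d\le c/L$, there is a stationary input whose output has law $Q$.
\end{lemma}

\begin{lemma}\label{lem:analytic}
On the disc $|t|\le c/L$, the functions $\Lambda_n=\ln(Z_n/Z_{n-1})$, $n\le L$, are analytic, and $|\Lambda_{n+1}-\Lambda_n|\le2^{1-n/8}$ for $n<L$. For real $t$ in this disc, $|\pr(\varphi)-\Lambda_L|\le K2^{-L/8}$.
\end{lemma}

By Cauchy's estimate, $\Lambda_n$ converges coefficientwise to a formal power series $\Lambda$. Put $\xi=2e^{-\Lambda}$, so that $\xi(0)=1$. Let $\omega$ be the weight (\ref{eq:omega}) for $\Phi=\Psi_t$ with runs as units, and let
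\[\Omega_m(t)=2^{-m}\sum_{|w|=m,\ w_1=0}\omega(w).\]

\begin{lemma}\label{lem:root}
We have $|\Omega_m(t)|\le2^{1-m/6}$ for $|t|\le c/m$, and
\begin{equation}\label{eq:root}
\sum_{m\ge1}[t^j]\big(\Omega_m\,\xi^m\big)=0\qquad\text{for every }j\ge1 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:div}
No function $\xi$ that is analytic near $0$, with $\xi(0)=1$, satisfies (\ref{eq:root}).
\end{lemma}

\begin{IEEEproof}[Proof of Theorems \ref{thm:main} and \ref{thm:finite}]
Lemmas \ref{lem:rate} and \ref{lem:input} with $L=n$ give $|C-C^{(n)}|\le K2^{-n/4}$, and hence Theorem \ref{thm:finite}(b). Since $\Gamma_n\ln2=(1-d)[\ln(1-d)+\Lambda_n(t)]$, Lemma \ref{lem:analytic} then gives the estimate in (a). With $\Gamma_0=0$, that estimate holds for $n=0$ and all $d$.

The function $\delta_m=\Gamma_m-\Gamma_{m-1}$ is analytic and bounded by $K2^{-m/8}$ on $|d|\le c/m$. Define $a_j=\sum_m[d^j]\delta_m$; then $a_0=1$. Given $d$, put $n=\lfloor c/(2d)\rfloor$ and $u_m=2md/c$. Cauchy's estimate gives two bounds.
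\begin{itemize}
\item For $m\le n$, the difference between $\delta_m(d)$ and its Taylor polynomial of degree $k-1$ is at most $2K2^{-m/8}u_m^k$.
\item For $m>n$ we have $u_m>1$, and the Taylor polynomial itself obeys this bound.
\end{itemize}
The error in (a) is at most a constant times the bound for $m=n+1$. The left side of (\ref{eq:main}) is therefore at most $K(2d/c)^k\sum_mm^k2^{-m/8}\le(K'kd)^k$.

If $\sum a_jd^j$ had positive radius of convergence, so would $\Lambda$ and $\xi$. This contradicts Lemmas \ref{lem:root} and \ref{lem:div}.
\end{IEEEproof}

\section{Proofs of the Lemmas}\label{sec:proofs}

Section \ref{sec:replica} bounds the interaction between different parts of a word. Sections \ref{sec:trunc}--\ref{sec:renewal} use this bound for words of length $O(1/\tau)$ and prove the first four lemmas. Section \ref{sec:runs} treats words of length up to about $\tau^{-1}\ln(1/\tau)$, and Section \ref{sec:div} proves Lemma \ref{lem:div}.

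\subsection{Two copies of the deletion pattern}\label{sec:replica}

Fix a word $y$, and draw sets $S\subseteq T$ of positions with probability $\tau^{|T|}(1+2\tau)^{-|y|}$. Positions are then independent, and each lies in $T$ with probability at most $2\tau$. We also use the \emph{channel case}, in which $S=\emptyset$ and each position lies in $T$ with probability $d$.

Let $Y=y\sm T$. Given $(S,Y)$, the set $T$ is uniform among the supersets of $S$ that produce $Y$. Let $T'$ be a conditionally independent copy of $T$. Then $(S,T')$ has the same law as $(S,T)$. The \emph{offset}
\[J(i)=|T\cap[1,i]|-|T'\cap[1,i]|\]
has increments $0,\pm1$ and vanishes at $0$ and at $|y|$.

For a factor $v$ of $y$, let $N_v=N(v\sm S,v\sm T)$. The weights $(-1)^{|S|}t^{|T|}$ sum to one at each position outside $v$. So we may sum over all positions of $y$:
\begin{equation}\label{eq:factor}
\Psi_t(v)=\sum_{S\subseteq T}(-1)^{|S|}t^{|T|}\ln N_v .
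\end{equation}

\begin{lemma}\label{lem:cut}
Let $y=uvw$. Let $M_1,M_2$ be the numbers of points of $T$ in $u$ and in $uv$, and let $\cI=I(M_1;M_2|S,Y)$. Then
\[|\Psi_t(uvw)-\Psi_t(uv)-\Psi_t(vw)+\Psi_t(v)|\le(1+2\tau)^{|y|}\,\cI .\]
In the channel case, the same combination of values of $F$ equals $\cI$. In both cases $\cI\le\E|T|$ and
\[\cI\le\delta\ln\frac{e(|u|+1)}\delta\le\sqrt\delta\,\big(2+\ln(|u|+1)\big),\]
where $\delta$ is the probability that $J$ has no zero in $[|u|,|uv|]$.
\end{lemma}
\begin{IEEEproof}
Given $(S,Y)$, the observed values of $M_1$, $M_2$ and $(M_1,M_2)$ have probabilities $N_uN_{vw}/N_y$, $N_{uv}N_w/N_y$ and $N_uN_vN_w/N_y$. So the conditional mean of $\ln(N_yN_v/N_{uv}N_{vw})$ is a mutual information, and is nonnegative. The weight in (\ref{eq:factor}) depends only on $(S,Y)$. This proves the first two claims. Since $M_1\le|T|$ and $Y$ determines $|T|$, we have $\cI\le\E\ln(1+|T|)\le\E|T|$.

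If $J$ has a zero in $[|u|,|uv|]$, exchange $T$ and $T'$ to the right of the first such zero. This is an involution on equally likely pairs. It preserves $M_1$ and replaces $M_2$ by some $\tilde M_2$. Outside an event of probability $\delta$, $\tilde M_2$ equals the count $M_2'$ of $T'$. Conditioning on that event gives
\[H(M_1|S,Y)=H(M_1|S,Y,M_2')\le h(\delta)+\delta\ln(|u|+1)+H(M_1|S,Y,\tilde M_2).\]
The last term equals $H(M_1|S,Y,M_2)$, and $h(\delta)\le\delta\ln(e/\delta)$.
\end{IEEEproof}

Call a word $v$ \emph{$j$-ambiguous} if it is empty, or if it occurs as $y_{a+1}^b$ in some word $y$ having sets $T,T'$ such that:
\begin{itemize}
\item $y\sm T=y\sm T'$, $J(a)\le j$, and $J>0$ on $(a,b]$;
\item each of $T,T'$ has at most $j$ points in $(a,b]$.
\end{itemize}
In this situation, every letter of $v$ outside $T$ equals an earlier letter of $y$, namely the survivor of the same rank under $T'$. At most $J(a)$ of these earlier letters precede $v$. Hence $v$ is determined by $J(a)$, the traces of $T,T'$ on $v$, and at most $2j$ bits. It follows that
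\begin{equation}\label{eq:count}
\#\{j\text{-ambiguous words of length }n\}\le8^j\Big(\sum_{i\le j}\binom ni\Big)^2 .
\end{equation}
Call a word of length $n\ge1$ \emph{bad} if it is $\lfloor n/64\rfloor$-ambiguous, and \emph{good} otherwise. By (\ref{eq:count}), there are at most $2^{n/2}$ bad words of length $n$.

Apply Lemma \ref{lem:cut} with $u$ the first letter of $y$ and $uv$ a good prefix. If $J$ has no zero in the prefix, one of $T,T'$ has more than $|uv|/64$ points there. So
\begin{equation}\label{eq:delta}
\delta\le2\,\prob\big(T\text{ has more than }|uv|/64\text{ points in }uv\big).
\end{equation}

\begin{lemma}\label{lem:small}
For every $\eps>0$ there is $\rho>0$ such that the following hold when $\tau|y|\le\rho$.

(a) If $y=uw$, then $|\Psi_t(y)-\Psi_t(u)-\Psi_t(w)|\le\eps$. In particular $|\psi_t(y)|\le\eps$.

(b) If $w$ is a good prefix of $y$, then $|\psi_t(y)-\psi_t(w)|\le\eps2^{-|w|/2}$.
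\end{lemma}
\begin{IEEEproof}
For (a), take $v$ empty in Lemma \ref{lem:cut}. The bound is $2\rho e^{2\rho}$, and $\Psi_t$ vanishes on single letters. For (b), (\ref{eq:delta}) gives $\delta\le2(2\rho)^{\lfloor|w|/64\rfloor+1}$, and the bound is $3e^{2\rho}\sqrt\delta$.
\end{IEEEproof}

In the next three subsections, $\eps$ is a sufficiently small absolute constant, and $c$ is small enough that $2L\tau\le\rho$. Then, for all words $y$,
\begin{equation}\label{eq:phi}
|\varphi(y)|\le\eps,\qquad|\varphi(y)-\varphi(w)|\le\eps2^{-|w|/2}\quad\text{for each good prefix }w\text{ of }y .
\end{equation}

\subsection{The truncated rate}\label{sec:trunc}

\begin{IEEEproof}[Proof of Lemma \ref{lem:rate}]
Let $\eta=\prob(Y_1^L\text{ is bad})$. The first $L$ input bits all survive with probability at least $1/2$, so $\prob(X_1^L\text{ is bad})\le2\eta$. If $X_1^L$ is good, (\ref{eq:delta}) in the channel case gives $\delta\le2^{L+1}d^{L/64}\le2^{1-L}$. By Lemma \ref{lem:cut} and the monotonicity of $f$,
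\[0\le\lim_m\E f(X_1^m)-\E f(X_1^{2L})\le K2^{-L/2}+2h(d)\eta .\]

Now condition on the survival of $X_1$. This does not change the law of $\sY$. By Lemma \ref{lem:inv}, $\E f(X_1^{2L})$ is $1-d$ times the conditional mean of $\psi_t(Y(X_1^{2L}))$. The word $Y(X_1^{2L})$ is a prefix of $\sY$, and is shorter than $L$ with probability at most $4^Ld^L\le2^{-L}$. If it is not shorter and $Y_1^L$ is good, both $\psi_t(Y(X_1^{2L}))$ and $\varphi(\sY)$ lie within $\eps2^{-L/2}$ of $\psi_t(Y_1^L)$. In all cases they differ by at most $2\eps$. Taking $c$ small enough that $2h(d)\le(1-d)\eps$, we get from (\ref{eq:rate})
\begin{equation}\label{eq:compare}
\big|I(\sX)+h(d)-(1-d)\big(H(\sY)+\E\varphi(\sY)\big)\big|\le3\eps(1-d)\eta+K2^{-L/2}.
\end{equation}

Let $g$ be any function on $\{0,1\}^{2L}$ with $|g|\le7\eps$. Changing $L$ consecutive letters in the interior of a long word changes (\ref{eq:Q}) by a factor at most $e^{42\eps L}$. Hence
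\[Q_g(Y_1^L\text{ is bad})\le2^{-L/2}e^{42\eps L}\le2^{-L/4}.\]
With $g=\varphi$, this and (\ref{eq:var}), (\ref{eq:compare}) prove the lower bound.

For the upper bound take $g=\varphi+6\eps\mathbf 1\{y_1^L\text{ is bad}\}$. Applying (\ref{eq:var}) to the process with law $Q_g$ gives $\pr(g)\le\pr(\varphi)+6\eps2^{-L/4}$. Averaging (\ref{eq:var}) for $\varphi$ and for $g$ gives, for every $\sY$,
\[H(\sY)+\E\varphi(\sY)+3\eps\eta\le\pr(\varphi)-\tfrac12D(\sY\|Q)+3\eps2^{-L/4}.\]
Insert this in (\ref{eq:compare}).
\end{IEEEproof}

\subsection{Inverting the channel}\label{sec:invert}

\begin{IEEEproof}[Proof of Lemma \ref{lem:input}]
We first show that, for all words $u,v$ and every letter $b$,
\begin{equation}\label{eq:insert}
Q[ubv]\le Q[uv].
\end{equation}
By summing over extensions, we may assume $|u|,|v|\ge2L$. Let $V_j$ be the sum of $\Psi_t$ over the factors of length $j$ of a word. The average defining $\varphi$ telescopes. So the sum of $\varphi$ over the factors of length $2L$ equals $(V_{2L}-V_L)/L$, up to terms that depend only on the first and last $2L$ letters.

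Inserting $b$ replaces $j-1$ factors $u'v'$ by $j$ factors $u'bv'$, where $u'$ is a suffix of $u$ and $v'$ a prefix of $v$. By Lemma \ref{lem:small}(a), their values lie within $\eps$ and $2\eps$, respectively, of $\Psi_t(u')+\Psi_t(v')$. In both lists, each nonempty suffix and prefix of length less than $j$ occurs exactly once. So $V_j$ changes by at most $3j\eps$. Since $\pr(\varphi)\ge\ln2-\eps$, (\ref{eq:Q}) gives $Q[ubv]/Q[uv]\le e^{10\eps}/2\le1$.

Put $R=2L-1$ and write $Q[y]=\pi A_{y_1}\cdots A_{y_m}\mathbf 1$. Here $A=A_0+A_1$ is the transition matrix on $\{0,1\}^R$, split according to the new letter, and $\pi$ is its stationary law. Define the input by
\[\mu[x]=\pi B_{x_1}\cdots B_{x_n}\mathbf 1,\qquad B_b=(1+t)(I+tA)^{-1}A_b .\]
The matrix $B=B_0+B_1$ satisfies $\pi B=\pi$ and $B\mathbf 1=\mathbf 1$. So $\mu$ is a stationary law provided it is nonnegative. Its output is obtained by replacing each $B_b$ by $(1-d)\sum_{j\ge0}(dB)^jB_b$. This equals $A_b$, because $I-dB=(I+tA)^{-1}$.

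It remains to prove positivity. Fix $x$. Expanding the inverses gives $\mu[x]=(1+t)^nQ[x]\,\Xi_n$, where $\Xi_j$ is the sum of
\[\mathsf w(\mathbf v)=(-t)^{\sum_i|v_i|}\,Q[v_1x_1\cdots v_nx_n]/Q[x]\]
over tuples of words $\mathbf v=(v_1,\dots,v_n)$ with $v_i$ empty for $i>j$. Set $\Xi_j=1$ for $j\le0$. By (\ref{eq:insert}), $|\mathsf w(\mathbf v)|\le t^{\sum|v_i|}$. By the Markov property, $\mathsf w$ factorizes across any gap of at least $R$ in the set $\{i:v_i\ne\emptyset\}$.

We prove by induction that $\Xi_j\ge(1-\frac1{2R})\Xi_{j-1}$. A term of $\Xi_j-\Xi_{j-1}$ contains a maximal chain $j=j_1>\dots>j_s$ of nonempty insertions with gaps less than $R$. Summing over the other insertions gives $\Xi_{j_s-R}$. Since $j_s-R\ge j-sR$, the induction hypothesis gives $0<\Xi_{j_s-R}\le2^s\Xi_{j-1}$. The chains of length $s$ have total absolute weight at most $R^{s-1}(4t)^s$. Therefore, if $tR\le1/24$,
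\[|\Xi_j-\Xi_{j-1}|\le\frac{\Xi_{j-1}}R\sum_{s\ge1}(8tR)^s\le\frac{\Xi_{j-1}}{2R}.\]
This completes the induction.
\end{IEEEproof}

\subsection{A renewal equation}\label{sec:renewal}

\begin{IEEEproof}[Proof of Lemma \ref{lem:analytic}]
Let $\Phi(y)$ be the sum of $\varphi$ over the nonempty suffixes of $y$. Then $\Phi(y)=\Psi_t(y)$ for $|y|\le L$. Take letters as units. Let $\zeta_n$ and $z_n$ be the averages of $e^\Phi$ and $\omega_\Phi$ over $\{0,1\}^n$. Lemma \ref{lem:lace} gives
\begin{equation}\label{eq:renewal}
\zeta_n=\sum_{m=1}^nz_m\zeta_{n-m},\qquad\zeta_0=z_1=1 .
\end{equation}

By (\ref{eq:phi}), $|\Phi(B)|\le\eps|B|$ and $|\sigma(B,B')|\le2\eps|B|$. The difference $\sigma(B,B')-\sigma(B,B'^-)$ is a sum of terms $\varphi(vb)-\varphi(v)$, with at most one term for each length $|v|\ge|B'|$. Under the uniform law, such a term has $L^2$ norm at most $3\eps2^{-|v|/4}$. So the difference has norm at most $19\eps2^{-|B'|/4}$.

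In (\ref{eq:omega}), the differences with even index $i$ depend on disjoint sets of letters, and so do those with odd index. By Cauchy--Schwarz, the mean absolute value of their product is at most the product of their norms. Summing over decompositions gives, for $m\ge2$,
\[|z_m|\le19\eps\,(1+19\eps)^{m-2}e^{3\eps m}2^{-(m-1)/4}.\]
For small $\eps$, therefore,
\begin{equation}\label{eq:z}
\sum_{m\ge2}m2^{m/6}|z_m|\le1/50 .
\end{equation}

The ratios $\gamma_n=\zeta_n/\zeta_{n-1}$ satisfy $\gamma_n=1+\sum_{m=2}^nz_m/(\gamma_{n-1}\cdots\gamma_{n-m+1})$. By (\ref{eq:z}) and induction, $|\gamma_n-1|\le1/50$, and so $|1/\gamma_n|\le2^{1/24}$. Next,
\[\gamma_{n+1}-\gamma_n=\frac{z_{n+1}}{\gamma_n\cdots\gamma_1}+\sum_{m=2}^nz_m\frac{\gamma_{n-m+1}-\gamma_n}{\gamma_n\cdots\gamma_{n-m+1}} .\]
If $|\gamma_{j+1}-\gamma_j|\le2^{-j/8}$ for $j<n$, then $|\gamma_{n-m+1}-\gamma_n|\le m2^{(m-n)/8}$, and (\ref{eq:z}) gives the same bound for $j=n$. The lemma follows, since $\Lambda_n=\ln2\gamma_n$ for $n\le L$, and $\pr(\varphi)=\lim_n\ln2\gamma_n$ for real $t$.
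\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:root}]
Now define $\zeta_n,z_n,\gamma_n$ from $\Psi_t$ itself. They agree with the previous ones for $n\le L$, for any $L$. Put $z(X)=\sum z_mX^m$ and $\Omega(X)=\sum\Omega_mX^m$. Apply Lemma \ref{lem:lace} with both kinds of unit, and use the symmetry between $0$ and $1$. This gives
\[\sum_n\zeta_nX^n=\frac1{1-z}=1+\frac{2\Omega}{1-\Omega},\qquad\text{that is,}\qquad\Omega=\frac z{2-z}.\]
To bound $\Omega_m$, truncate $z$ at degree $m$ and use (\ref{eq:z}) with $L=m$. The truncation has modulus at most $1.15$ on $|X|\le2^{1/6}$. Cauchy's estimate gives $|\Omega_m|\le2^{1-m/6}$.

Fix $j$ and work in the finite-dimensional algebra $\mathbb C[t]/(t^{j+1})$. There $z_m$ and $\Omega_m$ have norm $O(m^j2^{-m/6})$, and $1/\gamma_n\to\xi$. All $\gamma_n$ have constant term $1$, so any product of $m$ of their inverses has norm $O(m^j)$. By (\ref{eq:renewal}), $1=\sum_{m\le n}z_m/(\gamma_n\cdots\gamma_{n-m+1})$. Dominated convergence gives $z(\xi)=1$. Then $\Omega\cdot(2-z)=z$ gives $\Omega(\xi)=1$.
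\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:unif}]
The output is iid uniform. By Lemma \ref{lem:cut} and (\ref{eq:delta}), for complex $t$ with $\tau\le1/2$,
\[\E|\psi_t(Y_1^m)-\psi_t(Y_1^{m-1})|\le(1+2\tau)^m\big(3\cdot2^{m/2}(2\tau)^{(m-1)/128}+2^{-(m-1)/2}\big).\]
So $\E\psi_t(Y_1^m)$ converges uniformly on a small disc to an analytic function $u(t)$. By (\ref{eq:rate}) and Lemma \ref{lem:inv}, $I(\sX^*)=(1-d)(\ln2+u(t))-h(d)$.
\end{IEEEproof}

\subsection{The interaction between runs}\label{sec:runs}

Let $\Psi'(w)$ be $\Psi_t(w)$ minus the sum of $\Psi_t$ over the runs of $w$. Let $\omega'=\omega_{\Psi'}$, with runs as units. Then
\begin{equation}\label{eq:split}
\omega(w)=\omega'(w)\prod_{\text{runs }v\text{ of }w}e^{\Psi_t(v)} .
\end{equation}
Let $\|w\|$ be $|w|$ minus the length of a longest run of $w$.

In this subsection $k$ is large, $\lambda=\ln k$, $P=\lceil\lambda^2\rceil$, and
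\begin{equation}\label{eq:adm}
\frac1{k\lambda^2}\le\tau\le\frac{\lambda^4}k,\qquad\tau|w|\le\lambda+\ln\lambda .
\end{equation}
These conditions imply $|w|\le k\lambda^4$ and $\tau^2(1+2\tau)^{|w|}\le\lambda^{10}$. In the model of Section \ref{sec:replica} with $y=w$, they also imply $\prob(|T|>P)\le e^{-2P}$.

A \emph{critical pair anchored at $e$} consists of the position $e$ and one of the at most two positions adjacent to the run containing $e$. A given pair lies in $T$ with probability at most $4\tau^2$.

\begin{lemma}\label{lem:pair}
If $w_a\ne w_{a+1}$ and $J(a)>0$, then $T$ contains a critical pair anchored in $[1,a]$, and $T'$ contains one anchored in $(a,|w|]$.
\end{lemma}
\begin{IEEEproof}
Let $e>a$ be the first zero of $J$ after $a$. Then $e\in T'$. Let $e'$ be the position just before the run containing $e$, so that $a\le e'<e$. Suppose $e'\notin T'$. Since $J(e')>0=J(e)$, the survivor under $T$ with the same rank as $e'$ lies in $(e',e]$. It carries the letter $w_e\ne w_{e'}$, which is impossible. The claim for $T$ follows by reversing the word.
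\end{IEEEproof}

\begin{lemma}\label{lem:inter}
For every fixed $A$ and all large $k$, (\ref{eq:adm}) implies $|\Psi'(w)|\le\lambda^{-A}\|w\|$.
\end{lemma}
\begin{IEEEproof}
\emph{Case 1: $\tau|w|\le0.99\lambda$.} Cut off the first or last run, of length $a$, and apply Lemma \ref{lem:cut} with $v$ empty. Lemma \ref{lem:pair} gives $\delta\le16a\tau^2$. So $\Psi'$ changes by at most $k^{1.98}K\lambda a\tau^2\le k^{-0.01}a$. Repeat until only a longest run remains.

\emph{Case 2: $\tau|w|>0.99\lambda$, and all runs are shorter than $|w|/50$.} Cut $w=w_1w_2w_3$ at run boundaries, with each $|w_i|\ge|w|/4$. The words $w_1w_2$, $w_2w_3$ and $w_2$ fall under Case 1. By Lemma \ref{lem:cut}, it suffices to prove $\delta\le k^{-c}\tau^2|w|$ for this decomposition. We may restrict to $|T|\le P$. On the event defining $\delta$ we then have $1\le|J|\le P$ throughout $w_2$.

A \emph{window} is a factor of length $4P+1$. Call a word \emph{periodic} if it has a period at most $P$. On the event above, a window of $w_2$ that avoids $T\cup T'$ is periodic. So if $w_2$ has five disjoint non-periodic windows, one of $T,T'$ meets three of them. This has probability $O((P\tau)^3)$, which is small enough.

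Otherwise, $w_2$ has a factor $v$ of length at least $|w|/30$ whose windows are all periodic. None of them is constant, since otherwise all of $v$ would be constant. Deleting the middle letter of a non-constant periodic window leaves a non-periodic word. Indeed, write the window as $v'bv''$ with $|v'|=|v''|=2P$, and suppose that $v'v''$ is periodic. By the Fine--Wilf theorem \cite{FW}, $v'$ has the greatest common divisor of the two periods as a period. So $v'bv''$ and $v'v''$ are prefixes of the same periodic sequence. Then $v''$ is a prefix of $bv''$, and the window is constant.

Call $S$ \emph{rich} if it contains the middles of five windows of $v$, each at distance more than $4P$ from all other points of $S$. If $S$ is rich, each of these windows must meet $(T\cup T')\sm S$. This again has probability $O((P\tau)^3)$.

The expected number of points of $S$ in $v$ is at least $\lambda/40$, and close pairs occur with probability $k^{-1+o(1)}$. Hence $S$ fails to be rich with probability at most $k^{-c}$, even after conditioning on two given positions lying in $T$. By Lemma \ref{lem:pair}, one of $T,T'$ contains a critical pair. So the sets $S$ that are not rich contribute at most $16k^{-c}\tau^2|w|$ to $\delta$.

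\emph{Case 3: $\tau|w|>0.99\lambda$, and a longest run has length $\ell\ge|w|/50$.} By symmetry write $w=w_10^\ell w_2$, and assume $n=\|w\|\ge1$. The words $w_1,w_2$ fall under Case 1. It remains to bound
\[\Sigma=\Psi_t(w)-\Psi_t(w_1)-\Psi_t(0^\ell)-\Psi_t(w_2).\]
Let $j$, $j+i$ and $u$ be the numbers of points of $T$, $T'$ and $T\sm S$ in the run. Let $\cE$ be the event that $J\ne0$ at one of the two ends of the run. Put $\nu=\lambda^{2/3}$ and $u_0=\tau\ell/8\ge\lambda/500$. We claim that
\begin{equation}\label{eq:probs}
\prob(\cE)\le16\tau^2n,\qquad\prob(|i|>\nu)+\prob(\cE,\,u\le\tfrac32u_0)\le e^{-c\lambda^{1/3}}\tau^2n .
\end{equation}
On $\cE$, one of $T,T'$ contains a critical pair anchored outside the run. This gives the first bound. For the second we take a union bound over critical pairs, condition on the pair, and apply Chernoff's bound to the same set. There are three situations.
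\begin{itemize}
\item Suppose $|i|>\nu$ and $n<\ell/\sqrt\lambda$. Then $|J|>\nu/2$ at one end of the run. So one set has more than $\nu/2$ points on that side of the run and, by Lemma \ref{lem:pair}, a critical pair anchored there. The mean number of points is $O(\sqrt\lambda)$.
\item Suppose $|i|>\nu$ and $n\ge\ell/\sqrt\lambda$. Then the count of one set in the run deviates from its mean, which is $O(\lambda)$, by more than $\nu/2$. Each set contains a critical pair, and there are at most $2|w|\le100\sqrt\lambda\,n$ pairs.
\item Suppose $\cE$ holds, $|i|\le\nu$ and $u\le\frac32u_0$. Then both $T\sm S$ and $T'\sm S$ have at most $2u_0$ points in the run, while the mean is $(8-o(1))u_0$.
\end{itemize}
This proves (\ref{eq:probs}).

By (\ref{eq:factor}), $\Sigma=\sum(-1)^{|S|}t^{|T|}g$, where $g=-\ln\prob(\cE^c|S,T)$. Write $g=g_0+g_1$ with $g_1=-\ln\prob(|i|\le\nu\,|\,S,T)$. Then $0\le g_0,g_1\le g\le\min(|w|,|T|\ln|w|)$. The inequality $-\ln(1-p)\le p(1-\ln(1-p))$, used on $\{|T|\le P\}$, turns (\ref{eq:probs}) into
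\begin{equation}\label{eq:means}
\E g\le K\lambda^4\tau^2n,\qquad\E\big[g_1+g\mathbf 1\{u\le\tfrac32u_0\}\big]\le e^{-c\lambda^{1/3}}\tau^2n .
\end{equation}

For $g_0$ we exploit cancellation. Fix $j$, and fix $S,T$ outside the run. The output is then fixed. For given $i$, the part of $T'$ inside the run can be chosen in $\binom{\ell-j+u}{u+i}$ ways, and the number of choices outside does not depend on $u$. Dividing by $\binom{\ell-j+u}u$ gives
\[g_0(u)=\ln\sum_{|i|\le\nu}\alpha_i\Pi_i(u),\qquad\Pi_i(u)=\frac{u!}{(u+i)!},\]
where the $\alpha_i\ge0$ do not depend on $u$, and $\alpha_0\ge1$.

Each $\Pi_i$ is a product of $|i|$ linear factors or their reciprocals. For $u\ge u_0$ and complex $\zeta$ with $|\zeta|\le u/(20\nu)$, this gives $|\Pi_i(u+\zeta)/\Pi_i(u)-1|\le1/8$. The terms with $i\ne0$ form a fraction at most $1-e^{-g_0(u)}\le\min(1,g_0(u))$ of the sum. Hence $g_0$ is analytic on this disc, and $|g_0(u+\zeta)-g_0(u)|\le g_0(u)$. For a fixed integer $b$, Cauchy's estimate then bounds the $b$-th forward difference:
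\[|\Delta^bg_0(u)|\le b!\,(40\nu/u_0)^bg_0(u)\qquad(u\ge u_0).\]

The sum over $S$ inside the run, at fixed $T$, is
\[\sum_u\binom ju(-1)^{j-u}g_0(u)=\sum_u\binom{j-b}u(-1)^{j-b-u}\Delta^bg_0(u)\qquad(j\ge b).\]
Use the last bound for $u\ge u_0$. For $u<u_0$, use the triangle inequality and Vandermonde's identity. The modulus of the sum is then at most
\[\sum_u\binom jug_0(u)\Big(b!\,(40\nu/u_0)^b+\mathbf 1\{u\le\tfrac32u_0\}\Big).\]
This also holds, trivially, for $j<b$. Summing over the remaining variables and using (\ref{eq:means}), we obtain
\[|\Sigma|\le(1+2\tau)^{|w|}\tau^2n\big(K_b\lambda^{4-b/3}+e^{-c\lambda^{1/3}}\big).\]
Choose $b>3(A+14)$.
\end{IEEEproof}

\begin{lemma}\label{lem:sum}
Let $W$ be the set of words with $|w|=\ell+n$ and $\|w\|=n$, and assume (\ref{eq:adm}). For large $k$,
\[\sum_{w\in W}|\omega'(w)|\le\exp(\lambda^{90}+6n/\lambda^4).\]
If $1\le n\le\lambda^{91}$, the sum is at most $2^n\lambda^{-100}$.
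\end{lemma}
\begin{IEEEproof}
Mark a longest run of $w$, and let $|B|_*$ count the letters of $B$ outside it. By Lemma \ref{lem:inter}, $|\Psi'(B)|\le\ve|B|_*$ for every block, where $\ve=\lambda^{-A}$. So (\ref{eq:omega}) gives
\begin{equation}\label{eq:prod}
|\omega'(w)|\le e^{5\ve n}\sum_{w=B_1\cdots B_s}\prod_{i=2}^s|\sigma(B_{i-1},B_i)-\sigma(B_{i-1},B_i^-)| .
\end{equation}
For the second claim take $A=300$. Each factor is at most $4\ve n$, and $w$ has between $2$ and $n+1$ runs. Hence $|\omega'(w)|\le K\ve n$. Also $|W|\le2(n+1)2^n$, and the claim follows.

For the first claim take $A=4$. Let $\kappa(B)$ be the least $j\ge1$ such that every factor of $B^-$ is $j$-ambiguous. Apply Lemma \ref{lem:cut} to $y=B_{i-1}B_i$, with $u=B_{i-1}$ and $v=B_i^-$. Suppose $J>0$ on the interval defining $\delta$, and let $T'$ have $j$ points in $B_i$. Since $J$ vanishes at the end of $y$, we have $J\le j$ on that interval, and $T$ has at most $j$ points in $B_i$. So $j\ge\kappa(B_i)$. By symmetry and the exponential Markov inequality,
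\[\delta\le2\lambda^{-88\kappa(B_i)}\exp(2\tau|B_i|\lambda^{88}).\]
The product in (\ref{eq:prod}) is therefore at most $\exp(2\lambda^{89})\prod_{i\ge2}3\lambda\,\ve^{11\kappa(B_i)}$.

Insert $1=e^{\ve n}\prod_ie^{-\ve|B_i|_*}$ and sum over the blocks independently. By (\ref{eq:count}) and $\sum_{i\le j}\binom mi\le(4/\ve)^je^{\ve m/4}$, the sum of $e^{-\ve|v|}$ over all $j$-ambiguous words $v$ is at most $\ve^{-4j}$ for $j\ge1$. The sum over single runs is at most $2/\ve$.

A block with $\kappa(B)=j$ consists of at most two $j$-ambiguous words, at most one unmarked run, and possibly the marked run. So the sum of $e^{-\ve|B|_*}$ over such blocks is at most $\ve^{-10j}$. Each block after the first thus contributes at most $3\lambda\sum_{j\ge1}\ve^j\le1/4$. The first contributes at most $2/\ve$, and there are $s$ choices for the block containing the marked run. Summing over $s$ gives the claim.
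\end{IEEEproof}

\subsection{Long runs and divergence}\label{sec:div}

We first compute $\Psi_t$ on a single run. We have $U_1(0^\ell)=\ell\ln\ell$. For $j\ge2$, the definition gives $U_j(0^\ell)=\binom\ell j(\beta_j(\ell-j)-\beta_j(0))$, where $\beta_j(n)$ is the $j$-th forward difference of $\ln n!$. Frullani's integral for $\ln(n+1)$ gives
\[\beta_j(n)=(-1)^j\int_0^1\frac{(1-v)^nv^{j-1}}{\ln\frac1{1-v}}\,dv .\]
Since $\ln\frac1{1-v}\ge v$, we get $\binom\ell j|\beta_j(\ell-j)|\le\ell/(j(j-1))$ and $c_j:=|\beta_j(0)|\le1$. Thus, for $\tau\le1$,
\begin{equation}\label{eq:run}
\Big|\Psi_t(0^\ell)-t\ell\ln\ell+\sum_{j\ge2}\binom\ell jc_j(-t)^j\Big|\le\ell\tau^2 .
\end{equation}
Define the entire function
\[G(s)=\sum_{j\ge2}\frac{c_js^j}{j!}=\int_0^1\frac{e^{sv}-1-sv}{v\ln\frac1{1-v}}\,dv .\]
Then (\ref{eq:run}) implies
\begin{equation}\label{eq:runbound}
|\Psi_t(0^\ell)|\le\tau\ell(1+\ln\ell)+G(\tau\ell).
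\end{equation}

If $\re s\le|s|/2$, then $|G(s)|\le|s|^2e^{|s|/2}$. If $\re s\ge|s|/2$, the part $v\le1/2$ of the integral is negligible. In the other part, substitute $v=1-v'/|s|$ and use dominated convergence. We find that $G$ and its first three derivatives are all asymptotic to $e^s/(s\ln|s|)$, uniformly as $|s|\to\infty$ in this sector.

\begin{IEEEproof}[Proof of Lemma \ref{lem:div}]
Suppose such a $\xi$ exists. We construct a linear combination of the left sides of (\ref{eq:root}) that is not zero.

\emph{Step 1: the combination.} Let $r\to\infty$. Let $s_*$ maximize $\re(-G)$ on the circle $|s|=r$, and let $M$ be the maximum. Testing $s=re^{i\pi/r}$ gives $M\sim G(r)\sim e^r/(r\ln r)$. Since $|G(s_*)|\ge M$, we must have $\re s_*=r-o(1)$. So $s_*\sim r$ and $-G(s_*)\sim M$.

By maximality, $-s_*G'(s_*)$ is real. Let $k$ be its integer part. Then $k\sim rM$ and $\lambda=\ln k=r-\ln\ln r+o(1)$. Taylor's formula gives, for $|\theta|\le1/r$,
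\begin{equation}\label{eq:saddle}
-G(s_*e^{i\theta})-ik\theta=-G(s_*)-\tfrac12V\theta^2+O(|\theta|+kr^2|\theta|^3),\qquad V\sim kr .
\end{equation}

Put $\ell_0=k/\ln2$, $q=\lceil\lambda^9\rceil$ and
\[\cL(g)=2^{-q}\sum_{j=0}^q\binom qj\Big(-\frac{s_*}{\ell_0}\Big)^{k+j}[t^{k+j}]g .\]
By (\ref{eq:root}), $\sum_m\cL(\Omega_m\xi^m)=0$. For any $m\ge k/(2\lambda^2)$, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
2^{-m}\cL(g)=\frac{p_m}{2\pi}\int_{-\pi}^\pi g\Big(-\frac{s_*e^{i\theta}}m\Big)e^{-ik\theta}\Big(\frac{1+(m/\ell_0)e^{-i\theta}}2\Big)^qd\theta,
\end{equation}
where $p_m=2^{-m}(m/\ell_0)^k$. The weights $p_m$ have total mass asymptotic to $e^{-k}\ell_0\sqrt{2\pi/k}$. Those with $|m/\ell_0-1|>k^{-0.4}$ have mass at most $\exp(-k-ck^{0.2})$. For $m\le k\lambda^2$, the last factor in (\ref{eq:cauchy}) is at most $e^{\lambda^{10}}$.

We now split the words $w$ in the definition of $\Omega_m$ into three classes.

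\emph{Step 2: lengths $m$ outside $[k/\lambda^2,k\lambda^2]$.} Use Lemma \ref{lem:root} on the circle $|t|=c/m$, where $\xi^m$ is bounded. This gives
\[|\cL(\Omega_m\xi^m)|\le K2^{-m/6}\varkappa^k(1+\varkappa)^q,\qquad\varkappa=\frac{rm}{c\ell_0}.\]
For $m<k/\lambda^2$ we have $\varkappa\le K/\lambda$. For $m>k\lambda^2$ the bound is at most $e^{-m/10}$. The total is $O(e^{-2k})$.

\emph{Step 3: $m\in[k/\lambda^2,k\lambda^2]$, and all runs are shorter than $(1-3/r)m$.} Use (\ref{eq:cauchy}), where $\tau=r/m$ and (\ref{eq:adm}) holds. Since $G(u)/u$ increases for $u>0$, (\ref{eq:runbound}) gives
\[\sum_{\text{runs }v}|\Psi_t(v)|\le K\lambda^2+\frac r{r-3}G(r-3)\le\frac M{10}.\]
By Lemma \ref{lem:sum}, $\sum_w|\omega'(w)|\le m\exp(\lambda^{90}+6k/\lambda^2)$. This is $e^{o(M)}$, because $M\sim k/\lambda$. Also $|\xi^m|\le e^{Kr}$. By (\ref{eq:split}), this class contributes at most $e^{-k+M/2}$ in absolute value.

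\emph{Step 4: the remaining words.} Group them by the length $\ell\ge(1-3/r)|w|$ of their longest run, and use (\ref{eq:cauchy}) with $\ell$ in place of $m$. Now $\tau=r/\ell$ and $\tau\|w\|\le4$, so (\ref{eq:adm}) holds. By (\ref{eq:split}), the group contributes
\[2^{-\ell}\cL\big(\xi^\ell e^{\Psi_t(0^\ell)}\mathcal A_\ell\big),\qquad
\mathcal A_\ell=\sum_w(\xi/2)^{\|w\|}\omega'(w)\prod_{\text{other runs }v}e^{\Psi_t(v)} .\]
For $\|w\|=n$, (\ref{eq:runbound}) bounds $|\xi^n\prod e^{\Psi_t(v)}|$ by $\exp(n\lambda^6/k)$. The two parts of Lemma \ref{lem:sum} then show that the terms with $n\ge1$ sum to $o(1)$. Hence $|\mathcal A_\ell|\le2$ for all $\ell$, and $\mathcal A_\ell=1+o(1)$ uniformly for $\ell\in[k/\lambda^2,k\lambda^2]$.

Put $s=s_*e^{i\theta}$ and $t=-s/\ell$. We have $j!\binom\ell j\ell^{-j}=1-\binom j2/\ell+O(j^4/\ell^2)$ uniformly in $j$, and $e^r\le k\lambda$. So (\ref{eq:run}) gives
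\[\ell\ln\xi(t)+\Psi_t(0^\ell)=-G(s)+E(\ell,\theta)+o(1),\qquad E(\ell,\theta)=-s\big(\xi'(0)+\ln\ell\big)+\frac{s^2G''(s)}{2\ell}.\]
Here $|E|\le\lambda^4$ for all $\ell$ that occur and all $\theta$. Moreover, $E(\ell,\theta)=E(\ell_0,0)+o(1)$ when $|\ell/\ell_0-1|\le k^{-0.4}$ and $|\theta|\le k^{-0.4}$.

In this central region, the last factor in (\ref{eq:cauchy}) is $1+o(1)$, and so is the exponential of the error term in (\ref{eq:saddle}). Evaluating the Gaussian integral and summing over $\ell$, the region contributes $(1+o(1))\mathcal N$, where
\[\mathcal N=\frac{\exp\big(-k-G(s_*)+E(\ell_0,0)\big)}{\sqrt r\,\ln2},\qquad|\mathcal N|\ge e^{-k+M-2\lambda^4}.\]
Everywhere else we have $|e^{-G(s)}|\le e^M$, together with one of the following gains.
\begin{itemize}
\item If $|\ell/\ell_0-1|>k^{-0.4}$, the weights $p_\ell$ gain a factor $\exp(-ck^{0.2})$.
\item If $k^{-0.4}<|\theta|\le\lambda^{-2}$, then (\ref{eq:saddle}) gains a factor $\exp(-ck^{0.2})$.
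\item If $|\ell/\ell_0-1|\le k^{-0.4}$ and $|\theta|>\lambda^{-2}$, the last factor in (\ref{eq:cauchy}) is at most $\exp(-c\lambda^5)$.
\end{itemize}
These parts are all $o(|\mathcal N|)$, as are the contributions of Steps 2 and 3. Therefore $\sum_m\cL(\Omega_m\xi^m)=(1+o(1))\mathcal N\ne0$ for large $r$, a contradiction.
\end{IEEEproof}

\end{document}
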